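\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
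\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{set-up}[theorem]{Set-up}

\begin{document}

\title[Volume of semistable bundles and ampleness]{Volume of semistable bundles and a numerical criterion for ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semistable vector bundle whose volume is close to the largest possible value is big in the sense of Viehweg, and we determine the optimal threshold in every rank and every dimension at least two. We then bound the volume from below in terms of the discriminant. This extends the ampleness criterion of Schneider and Tancredi from rank two bundles on surfaces to arbitrary rank and dimension. It also gives a restriction theorem, with optimal exponent, that applies to all subvarieties outside a proper closed subset, whatever their degree and singularities.
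\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1971 Hartshorne proved that a semistable vector bundle of positive degree on a complex projective curve is ample \cite{Har}. In higher dimension, the search for a Nakai--Moishezon criterion for vector bundles met an obstacle early on. Fulton found a rank two bundle on $\PP^2$ that has positive Chern numbers and is ample on every curve, and yet is not ample \cite{Ful}. Schneider and Tancredi then showed that semistability restores a criterion on surfaces \cite{ST}: a rank two bundle with ample determinant is ample if it is semistable with respect to its determinant, is ample on every curve, and satisfies
\begin{equation}\label{eq:ST}
c_1^2>2c_2>0 .
\end{equation}
To our knowledge, the problem of finding such a criterion in dimension at least three has remained open, even in rank two. Our first result solves it.

Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$ and $\E$ is a vector bundle of rank $r\ge 2$ on $X$. We write $\pi:\PP(\E)\to X$ for the bundle of one-dimensional quotients and $\xi$ for its tautological class, and we set
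\[
N:=n+r-1,\qquad \gamma_r:=\Big(1-\frac1r\Big)^{r-1}>\frac1e,\qquad s_n(\E):=\xi^N,\qquad \Delta(\E):=2rc_2(\E)-(r-1)c_1^2(\E).
\]
The bundle $\E$ is \emph{V-big} (big in the sense of Viehweg, or ample modulo a proper closed subset) if the augmented base locus $\B_+(\xi)$ does not dominate $X$. This is much stronger than bigness of $\xi$.

\begin{bigthm}\label{thm:A}
\emph{\textbf{(A numerical criterion for ampleness)}}

\noindent
Assume that $\E$ is nef, that $c_1:=c_1(\E)$ is ample, and that $\E$ is slope semistable with respect to $c_1$. Assume also that one of the following inequalities holds:
\begin{align}
s_n(\E)&>\Big(\binom Nn-\gamma_r\Big)\cdot\frac{c_1^n}{r^n}, \label{eq:A1}\\
\Delta(\E)\cdot c_1^{n-2}&<\frac{2\gamma_r}{r^{n-1}\binom N{n-2}}\cdot c_1^n. \label{eq:A2}
\end{align}
Then $\E$ is V-big. If moreover the restriction of $\E$ to every prime divisor is ample, then $\E$ is ample.
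\end{bigthm}

For a rank two bundle on a threefold, \eqref{eq:A1} reads $9c_1^3>32c_1c_2$. The nefness assumption is automatic when $\E$ is ample on every prime divisor.

For the next statements we use the normalized tautological class
\[
\zeta:=\xi-\tfrac1r\,\pi^*c_1(\E),
\]
and its counterpart $\zeta'$ on $\PP(\E^*)$. We omit pull-backs from $X$ from the notation, and we call a class on $\PP(\E)$ V-big if its augmented base locus does not dominate $X$. A semistable bundle with vanishing discriminant stays semistable on every curve. Our second result describes what happens when the discriminant is only small.

\begin{bigthm}\label{thm:B}
\emph{\textbf{(Restriction to arbitrary subvarieties)}}

\noindent
Let $H$ be an ample $\Q$-divisor. Assume that $\E$ is $H$-semistable and set
\[
\delta:=\frac{\Delta(\E)\cdot H^{n-2}}{2r\,H^n}.
\]
Let $c\ge0$ and $\eta>0$ be rational numbers such that
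\begin{enumerate}
\item[$(i)$] the class $\zeta'+cH$ is nef;
\item[$(ii)$] $\gamma_r\,\eta^n>\binom N{n-2}(c+\eta)^{n-2}\,\delta$.
\end{enumerate}
Then $\zeta+\eta H$ is V-big. In particular, there is a closed subset $Z\subsetneq X$ with the following property. For every morphism $f:Y\to X$ from a smooth projective variety of dimension $d\ge1$ with $f(Y)\not\subset Z$, and every ample divisor $P$ on $Y$, one has
\begin{equation}\label{eq:restriction}
\mu_{\min,P}(f^*\E)\ \ge\ \mu_P(f^*\E)-\eta\; f^*H\cdot P^{d-1}.
\end{equation}
\end{bigthm}

Both theorems come from a sharp statement about volumes, in which nothing is assumed to be nef except the polarization.

\begin{bigthm}\label{thm:C}
\emph{\textbf{(The volume of a semistable bundle)}}

\noindent
Let $H$ be a nef and big $\Q$-divisor, and assume that $\E$ is $H$-semistable. Then $\vol(\zeta+H)\le\binom Nn H^n$. If $\eta\in(0,1]$ is rational and
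\begin{equation}\label{eq:C}
\vol(\zeta+H)>\Big(\binom Nn-\gamma_r\,\eta^n\Big)\cdot H^n,
\end{equation}
then $\zeta+\eta H$ is V-big. The threshold in \eqref{eq:C} is optimal for all $n$, $r$ and $\eta$.
\end{bigthm}

\subsection*{Remarks on the statements}
$^{ }$

$(a)$ Condition $(i)$ of Theorem~\ref{thm:B} holds for all large $c$, so the theorem applies to every semistable bundle. If $c=1$ and $\delta$ is small, then $(ii)$ holds for every $\eta\le 1$ larger than $2\big(e\binom N{n-2}\delta\big)^{1/n}$. The exponent $1/n$ is optimal, and for $n\ge3$ the dependence on $c$ cannot be removed (Example~\ref{ex:exponent}).

$(b)$ Theorem~\ref{thm:A} gives sufficient conditions only, and we do not know the best constants among \emph{nef} bundles. For $n=r=2$ it requires $3c_1^2>8c_2$, which is more than \eqref{eq:ST} asks for. For $n=2$ and any rank, the constant $\gamma_r$ in \eqref{eq:A1} is within a factor two of the best one (Example~\ref{ex:nef}). The new range of Theorem~\ref{thm:A} is $n\geq 3$.

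$(c)$ The main point of the proof is the passage from many sections to generic generation. A nearly maximal volume forces the global sections of $S^m\E$, suitably twisted, to span a large subspace of the general fibre. This subspace may well have base points. We remove them by applying invariant polynomials to the sections, and the Hilbert--Mumford criterion tells us when there are enough of these. The constant $\gamma_r$ is the one in Gr\"unbaum's inequality for a simplex.

\subsection*{Application to Calabi--Yau manifolds}
Assume that $c_1(X)=0$ and that $H$ is very ample. Yau's Ricci-flat metric makes $T_X$ semistable with respect to $H$ (\cite{Yau}, \cite[Ch.~V, \S8]{Kob}), and $\Omega^1_X(2H)$ is globally generated. Theorem~\ref{thm:B} therefore applies with $c=2$: the $\Q$-twisted bundle $T_X\langle\eta H\rangle$ is V-big as soon as
\[
\gamma_n\,\eta^n\,H^n>\binom{2n-1}{n-2}(2+\eta)^{n-2}\,c_2(X)\cdot H^{n-2}.
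\]
For hyperk\"ahler manifolds, the pseudoeffectivity of such twists, which is a weaker property, was studied by Anella and H\"oring \cite{AH}.

\subsection*{Structure of the paper}
$^{ }$

$\bullet$ Section~\ref{sec:prelim} fixes notation and contains an elementary count of sections along a flag of complete intersections.

$\bullet$ In Section~\ref{sec:GIT} we construct sections without base points on a given fibre of $\pi$.

$\bullet$ Section~\ref{sec:volume} proves Theorem~\ref{thm:C}, first for ample polarizations and then by approximation.

$\bullet$ In Section~\ref{sec:disc} we bound the volume from below by means of the discriminant, deduce Theorems~\ref{thm:B} and~\ref{thm:A}, and discuss the constants.

\subsection*{Previously known results}
The closest earlier results, and the sources of the methods used here, are the following.

$\cdotp$ On surfaces, besides \cite{ST}, Miyaoka proved that the cotangent bundle of a minimal surface of general type with $c_1^2>2c_2$ is ample outside finitely many curves \cite{Miy}. L\"ubke gave a positivity criterion for Hermite--Einstein bundles of any rank on surfaces, under a pointwise inequality between Chern forms \cite{Lub}.

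$\cdotp$ The case $\delta=0$ of Theorem~\ref{thm:B} is known in a stronger form: $\zeta$ is then nef, see \cite[Ch.~IV, Thm.~4.1]{Nak}. The restriction theorems of Mehta--Ramanathan, Flenner, Bogomolov and Langer (\cite{MR,Fle,Lan}, \cite[Ch.~7]{HL}) give better bounds than \eqref{eq:restriction}, but for general or normal hypersurfaces in a multiple of the polarization.

$\cdotp$ The first inequality of Theorem~\ref{thm:C} is an asymptotic form of the Le Potier--Simpson estimate \cite[\S3.3]{HL}, and we do not claim it as new. The optimal non-asymptotic estimate, including a version for subspaces of sections, was recently obtained by Xu and Zhuang \cite[Thms.~1.2 and~1.5]{XZ}. The second assertion resembles Diskant's inequality for line bundles \cite{BFJ}, where a small volume deficit also controls a positivity threshold with exponent $1/n$.

$\cdotp$ The use of invariant polynomials to produce sections goes back to Bogomolov \cite{Bog}, Ramanan--Ramanathan \cite{RR}, Cornalba--Harris \cite{CH} and Viehweg \cite{Vie}. The truncated Euler characteristics of Section~\ref{sec:disc} are the usual device of the algebraic Morse inequalities \cite{Ang}.

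\section{Preliminaries on base loci, slopes and sections}\label{sec:prelim}

\subsection{Base loci}
We refer to \cite{Laz} for volumes and base loci, and to \cite{BKK} for V-bigness. The stable base locus of a $\Q$-divisor $D$ is denoted by $\B(D)$. Recall that $\B(D)\subset\B_+(D)$, and that $\B_+(D)\subset \B(D')$ whenever $D-D'$ is ample. If a subvariety is not contained in $\B_+(D)$, the restriction of $D$ to it is big.

\begin{notation}
For $m$ divisible by $r$ we set
\[
\V_m:=S^m\E\otimes(\det\E)^{-m/r}=\pi_*\O(m\zeta),\qquad R_m:=\rk \V_m=\binom{m+r-1}{r-1}.
\]
Thus, for a $\Q$-divisor $L$ on $X$,
\[
\vol(\zeta+L)=\limsup_m \frac{h^0(X,\V_m(mL))}{m^N/N!},
\]
where $m$ runs through the multiples of any sufficiently divisible integer.
\end{notation}

\begin{lemma}\label{lem:big}
Let $D$ be a $\pi$-ample $\Q$-divisor on $\PP(\E)$ such that $\pi(\B(D))\ne X$, and let $B$ be a big $\Q$-divisor on $X$. Then $D+B$ is V-big.
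\end{lemma}

\begin{proof}
Write $B\sim_\Q B'+G$ with $B'$ ample and $G$ effective. For small rational $\ep>0$ the divisor $\ep D+B'$ is ample. Hence $\B_+(D+B)\subset\B\big((1-\ep)D+G\big)\subset \B(D)\cup\pi^{-1}(\mathrm{Supp}\,G)$.
\end{proof}

\subsection{Slopes and flags}
For a nef and big $\Q$-divisor $L$, the slope of a nonzero torsion-free sheaf $\G$ is $\mu_L(\G)=c_1(\G)\cdot L^{n-1}/\rk\G$. We measure the instability of $\E$ by
\[
\kappa(L):=\frac{\mu_{\max,L}(\E)-\mu_L(\E)}{L^n}\ \ge 0 .
\]
We use two standard facts, both in characteristic zero.
\begin{enumerate}
\item[$\ast$] If $L$ is ample and $k$ is large and divisible, the Harder--Narasimhan filtration of $\E$ restricts to that of $\E|_C$, where $C$ is the intersection of $n-1$ general members of $|kL|$ (\cite{MR,Fle}, \cite[Ch.~7]{HL}).
\item[$\ast\ast$] For a vector bundle $\F$ on a smooth projective curve, $\mu_{\max}(S^m\F)=m\,\mu_{\max}(\F)$ \cite[\S3.1--3.2]{HL}.
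\end{enumerate}

\begin{set-up}\label{setup}
Let $L$ be an ample $\Q$-divisor. Fix a multiple $k$ of $r$ as in $(\ast)$, such that $A:=kL$ is a very ample divisor. Cutting by general members of $|A|$ gives a flag
\[
X=Y_n\supset Y_{n-1}\supset\dots\supset Y_1\supset Y_0,\qquad \dim Y_d=d.
\]
Here $Y_d$ is smooth and irreducible for $d\ge1$, and $Y_0$ consists of $A^n$ reduced points. For $m=kM$ with $M\in\N$, the two facts above give
\begin{equation}\label{eq:slope}
\mu_{\max}(\V_m|_{Y_1})=\kappa(L)\,M\,A^n .
\end{equation}
\end{set-up}

\subsection{Counting sections}
\begin{defin}
Let $W$ be a vector space of sections of a vector bundle on a reduced scheme $Y$. We write $W(x)$ for its image in the fibre at $x$, and we call $\rk W:=\max_{x\in Y}\dim W(x)$ the rank of $W$.
\end{defin}

If $Y$ is irreducible, the maximum is attained on a dense open set. Dividing all members of $W$ by a common section of a line bundle then leaves the rank unchanged. Restriction to a subvariety never increases the rank.

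\begin{lemma}\label{lem:count}
In Set-up~\ref{setup}, let $\F$ be a vector bundle on $X$ and let $a$ be an integer with $\mu_{\max}(\F|_{Y_1})\le a\,A^n$.
\begin{enumerate}
\item[$(i)$] If $a<0$, then $H^0(Y_d,\F)=0$ for all $d\ge1$.
\item[$(ii)$] If $a\ge0$, then $\dim W\le A^n\binom{a+d}{d}\rk W$ for all $d\geq 0$ and every subspace $W\subset H^0(Y_d,\F)$.
\item[$(iii)$] If $a\geq 0$, then $h^0(X,\F)\le A^n\sum_{j=0}^a\binom{a-j+n-1}{n-1}\rk H^0(X,\F(-jA))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the equation of $Y_{d-1}$ in $Y_d$. Note that $\F(-jA)$ satisfies the hypothesis with $a-j$ in place of $a$.

Assertion $(i)$ is clear for $d=1$. For $d\ge2$, a nonzero section divided by the highest possible power of $\sigma$ restricts to a nonzero section of some $\F(-jA)|_{Y_{d-1}}$ with $j\geq 0$. This is excluded by induction.

Assertion $(ii)$ is clear for $d=0$. For $d\ge1$, set
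\[
W_j:=\{s\in H^0(Y_d,\F(-jA))\ |\ \sigma^js\in W\}.
\]
By $(i)$ we have $W_j=0$ for $j>a$. The kernel of the restriction of $W_j$ to $Y_{d-1}$ is $\sigma W_{j+1}$. By induction on $d$,
\[
\dim W=\sum_{j=0}^a\dim \big(W_j|_{Y_{d-1}}\big)\le A^n\sum_{j=0}^a\binom{a-j+d-1}{d-1}\rk W_j .
\]
Since $\rk W_j\le\rk W$, this gives $(ii)$. For $d=n$ and $W=H^0(X,\F)$, the displayed inequality is $(iii)$.
\end{proof}

\section{Removing base points by invariant theory}\label{sec:GIT}

\subsection{Monomials in a half-space}
For $l\in\N$ define
\[
\nu(l):=\min_{a}\ \#\Big\{u\in\N^r\ \Big|\ \sum u_i=l,\ \ \langle a,u\rangle\ge0\Big\},
\]
where $a$ runs through the vectors of $\R^r$ with $\sum a_i=0$. We recall Gr\"unbaum's inequality \cite{Gru}: a closed half-space containing the centroid of a $d$-dimensional convex body contains at least a proportion $\big(\frac d{d+1}\big)^d$ of its volume.

\begin{lemma}\label{lem:nu}
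There is a constant $C_r$ such that $\nu(l)\ge\gamma_r\,\dfrac{l^{r-1}}{(r-1)!}-C_r(l+1)^{r-2}$ for all $l\in \N$.
\end{lemma}

\begin{proof}
The simplex $\{u\in\R_{\ge0}^r\,|\,\sum u_i=l\}$ has dimension $r-1$, and its volume with respect to the lattice is $l^{r-1}/(r-1)!$. Its centroid satisfies $\langle a,u\rangle=0$. The convex subset defined by $\langle a,u\rangle\ge0$ therefore has volume at least $\gamma_r\,l^{r-1}/(r-1)!$. The number of lattice points in this subset differs from its volume by at most the number of fundamental cells that meet its boundary. The boundary lies in $r+1$ hyperplane sections of the simplex, so that number is $O((l+1)^{r-2})$, uniformly in $a$.
\end{proof}

\subsection{The construction of sections}
We use the Hilbert--Mumford criterion in the following form \cite[Ch.~2, \S1]{MFK}. Let $v$ be a vector in a finite-dimensional algebraic representation of $\mathrm{SL}_r(\CC)$. Either some homogeneous invariant polynomial of positive degree is nonzero at $v$, or there is a one-parameter subgroup for which all the weights occurring in $v$ are negative.

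\begin{propo}\label{prop:GIT}
\emph{\textbf{(Large linear series produce free ones)}}

\noindent
Let $m$ be a positive multiple of $r$, let $p$ be an integer with $1\le p\le m$, and let $B$ be an integral divisor on $X$. Set $W:=H^0(X,\V_m(B))$. If a point $x\in X$ satisfies
\begin{equation}\label{eq:large}
\dim W(x)>R_m-\nu(m-p),
\end{equation}
then $\B(p\zeta+B)$ does not meet $\pi^{-1}(x)$.
\end{propo}

\begin{proof}
Identify the fibre $\E_x$ with $V:=\CC^r$ and trivialize $\O(B)$ at $x$. Let $s_1,\dots,s_q$ be a basis of $W$, and set
\[
w:=(s_1(x),\dots,s_q(x))\in(S^mV)^{\oplus q}.
\]
A point of $\pi^{-1}(x)$ is given by a nonzero linear form $\phi\in V^*$. Consider the vector
\[
v:=w\otimes\phi^{\otimes p}\ \in\ (S^mV)^{\oplus q}\otimes (V^*)^{\otimes p}.
\]

\begin{claim}\label{claim:ss}
Some homogeneous $\mathrm{SL}(V)$-invariant polynomial of positive degree is nonzero at $v$.
\end{claim}

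\begin{proof}[Proof of Claim~\ref{claim:ss}]
Otherwise there is a one-parameter subgroup for which all the weights occurring in $v$ are negative. Diagonalize it in a basis $e_1,\dots,e_r$ of $V$, with weights $a_1\ge\dots\ge a_r$ of sum zero. Every weight occurring in $\phi$ is at least $-a_1$. Hence every monomial $e^u$ that occurs in an element of $W(x)$ satisfies
\[
\langle a,u\rangle<p\,a_1 .
\]
In particular, no monomial $e_1^p\,e^{u'}$ with $\sum u_i'=m-p$ and $\langle a,u'\rangle\ge0$ occurs. There are at least $\nu(m-p)$ such monomials, which contradicts \eqref{eq:large}.
\end{proof}

Let $d$ be the degree of this invariant. After taking a power, we may assume that $r$ divides $d$. Evaluating the invariant on tensors of the form $w'\otimes\phi'^{\otimes p}$ gives an $\mathrm{SL}(V)$-invariant polynomial of bidegree $(d,pd)$ in $(w',\phi')$. We regard it as a homogeneous polynomial map of degree $d$,
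\[
F:\big(S^mV\otimes(\det V)^{-m/r}\big)^{\oplus q}\longrightarrow S^{pd}V\otimes(\det V)^{-pd/r},
\]
such that $F(w)$ does not vanish at $\phi$. The map $F$ is $\mathrm{SL}(V)$-equivariant, and scalar matrices act trivially on both sides. It is therefore $\mathrm{GL}(V)$-equivariant, and it can be applied fibre by fibre to the sections $s_i$. We obtain
\[
F(s_1,\dots,s_q)\in H^0\big(X,\V_{pd}(dB)\big)=H^0\big(\PP(\E),\,d(p\zeta+B)\big),
\]
and this section does not vanish at the point $\phi$ of $\pi^{-1}(x)$.
\end{proof}

\section{The volume inequality}\label{sec:volume}

\subsection{Ample polarizations}
The following statement allows some instability, which we need for the approximation argument.

\begin{theorem}\label{thm:ample}
Let $L$ be an ample $\Q$-divisor and set $\kappa:=\kappa(L)$. Then $\vol(\zeta+L)\le\binom Nn(1+\kappa)^nL^n$. If $\eta\in(0,1]$ is rational and $\zeta+\eta L$ is not V-big, then
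\begin{equation}\label{eq:ample}
\vol(\zeta+L)\le\Big(\binom Nn(1+\kappa)^n-\gamma_r\,\eta^n\Big)\cdot L^n .
\end{equation}
\end{theorem}

\begin{proof}
We work in Set-up~\ref{setup}, with $m=kM$ and $M\to\infty$. Note that $mL=MA$ and $M^nA^n=m^nL^n$.

\medskip\noindent
\textbf{Step 1.} \emph{Reduction to a bound on ranks.}

\noindent
Set $b:=\lceil\kappa M\rceil$ and $\rho_i:=\rk H^0(X,\V_m(iA))$. By \eqref{eq:slope}, Lemma~\ref{lem:count}$(iii)$ applies to $\V_m(MA)$ with $a=M+b$. It gives
\begin{equation}\label{eq:ranks}
h^0(X,\V_m(MA))\le A^n\sum_{i=-b}^M\binom{i+b+n-1}{n-1}\rho_i .
\end{equation}
Since $\rho_i\le R_m$, the right hand side is at most
\begin{equation}\label{eq:main-term}
A^nR_m\binom{M+b+n}{n}=\binom Nn(1+\kappa)^nL^n\cdot\frac{m^N}{N!}+o(m^N).
\end{equation}
This proves the first assertion. From now on we assume that $\zeta+\eta L$ is not V-big.

\medskip\noindent
\textbf{Step 2.} \emph{The ranks are not maximal.}

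\noindent
For an integer $i$ with $0\le i<\eta M$, set $p_i:=\lfloor ki/\eta\rfloor+1$. Then $1\le p_i\le m$ and $p_i\eta>ki$. We claim that
\begin{equation}\label{eq:rank-drop}
\rho_i\le R_m-\nu(m-p_i).
\end{equation}
If not, Proposition~\ref{prop:GIT} shows that the stable base locus of $D:=p_i\zeta+iA$ misses a fibre of $\pi$. By Lemma~\ref{lem:big}, the class
\[
p_i(\zeta+\eta L)=D+(p_i\eta-ki)L
\]
is then V-big, contrary to our assumption.

\medskip\noindent
\textbf{Step 3.} \emph{Summation.}

\noindent
We insert \eqref{eq:rank-drop} in \eqref{eq:ranks} and use $b\ge0$. This lowers the bound \eqref{eq:main-term} by at least
\[
\Sigma:=A^n\sum_{0\le i<\eta M}\binom{i+n-1}{n-1}\,\nu(m-p_i).
\]
We have $m-p_i=m\big(1-\frac{i}{\eta M}\big)+O(1)$. By Lemma~\ref{lem:nu}, $\Sigma$ is bounded below by a Riemann sum in the variable $\theta=i/(\eta M)$:
\begin{align*}
\Sigma&\ge\gamma_r\,A^n(\eta M)^n\,m^{r-1}\int_0^1\frac{\theta^{n-1}}{(n-1)!}\,\frac{(1-\theta)^{r-1}}{(r-1)!}\,d\theta+o(m^N)\\
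&=\gamma_r\,\eta^nL^n\cdot\frac{m^N}{N!}+o(m^N).
\end{align*}
Inequality \eqref{eq:ample} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Fix a very ample divisor $A_0$, and set $L_\ep:=H+\ep A_0$ for rational $\ep\in(0,1)$.

\begin{claim}\label{claim:kappa}
One has $\kappa(L_\ep)\to0$ as $\ep\to0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:kappa}]
For a nonzero subsheaf $\G\subset\E$, set $\beta_\G:=c_1(\G)/\rk\G-c_1(\E)/r$. Embed $\E$ in a direct sum of copies of $\O(lA_0)$. Then $lA_0-c_1(\G)/\rk\G$ is the class of an effective $\Q$-divisor. Hence the numbers $\beta_\G\cdot H^{n-1-j}A_0^j$ are bounded above independently of $\G$. For $j=0$ they are nonpositive, by semistability. Thus $\beta_\G\cdot L_\ep^{n-1}\le C\ep$ with $C$ independent of $\G$ and $\ep$. Since $L_\ep^n\ge H^n>0$, the claim follows.
\end{proof}

As $\vol(\zeta+H)\le\vol(\zeta+L_\ep)$, Theorem~\ref{thm:ample} gives $\vol(\zeta+H)\le\binom NnH^n$.

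Assume now that $\zeta+\eta H$ is not V-big, and fix a rational number $\eta'\in(0,\eta)$. For small $\ep$, the divisor $\eta H-\eta'L_\ep$ is big. By Lemma~\ref{lem:big}, the class $\zeta+\eta'L_\ep$ is not V-big either. We apply \eqref{eq:ample} to $(L_\ep,\eta')$, and let $\ep\to0$ and then $\eta'\to\eta$. This gives
\[
\vol(\zeta+H)\le\Big(\binom Nn-\gamma_r\eta^n\Big)H^n,
\]
as required. The optimality of the threshold is shown by the next example. \qed

\begin{example}[The threshold is attained]\label{ex:sharp}
Let $X$ be the blow-up of $\PP^n$ at a point, with hyperplane class $h$ and exceptional divisor $E$. Given $r$ and a rational $\eta\in(0,1]$, set
\[
\E:=\O(-rE)\oplus\O^{\oplus(r-1)},\qquad H:=\frac{r-1}{\eta}\,h .
\]
All the summands of $\E$ have degree zero with respect to $H$, so $\E$ is $H$-semistable. The quotient $\O(-rE)$ defines a section of $\pi$. On it, $\zeta+\eta H$ restricts to $(r-1)(h-E)$, which is not big. So the section lies in the augmented base locus, and $\zeta+\eta H$ is not V-big.

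The bundle $\V_m$ is the direct sum of the line bundles $\O((m-rj)E)$ for $0\le j\le m$, each with multiplicity $\binom{m-j+r-2}{r-2}$. Moreover $\vol(H-tE)=H^n-\max(t,0)^n$ for $t\le r-1$. Therefore\[
\binom NnH^n-\vol(\zeta+H)=\frac{N!}{n!}\int_{1/r}^1(rx-1)^n\,\frac{(1-x)^{r-2}}{(r-2)!}\,dx=\gamma_r\,(r-1)^n=\gamma_r\,\eta^nH^n .
\]
The integral is computed by the substitution $rx-1=(r-1)\theta$. The two sides of \eqref{eq:C} are thus equal in this example.
\end{example}

\section{The discriminant and the ampleness criterion}\label{sec:disc}

\subsection{A lower bound for the volume}
On a surface, Riemann--Roch relates the volume to the discriminant. In higher dimension the Euler characteristic involves all Chern classes. We avoid them by working with $h^0-h^1$.

\begin{propo}\label{prop:lower}
\emph{\textbf{(A small discriminant forces a large volume)}}

\noindent
Let $H$ be an ample $\Q$-divisor, assume that $\E$ is $H$-semistable, and define $\delta$ as in Theorem~\ref{thm:B}. If $c\geq 0$ is rational and $\zeta'+cH$ is nef, then
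\[
\vol(\zeta+H)\ge\Big(\binom Nn-\binom N{n-2}(1+c)^{n-2}\,\delta\Big)\cdot H^n .
\]
\end{propo}

\begin{proof}
We work in Set-up~\ref{setup} with $L=H$, so that $\E|_{Y_1}$ and its dual are semistable. Let $m=kM$. For $i\in\mathbb Z$ and $d\ge2$, set
\[
\F_i:=\V_m(iA),\qquad\psi_d(i):=h^0(Y_d,\F_i)-h^1(Y_d,\F_i),\qquad J:=\lfloor c(m+r)/k\rfloor .
\]

\medskip\noindent
\textbf{Step 1.} \emph{One has $\psi_d(i)=0$ for $i<-J$.}

\noindent
Let $P':=\PP(\E^*|_{Y_d})$. Then $K_{P'}=K_{Y_d}-r\zeta'$. By Serre duality, $H^q(Y_d,\F_i)$ is dual to
\[
H^{d-q}\big(P',\,K_{P'}+(m+r)\zeta'-iA\big).
\]
If $i<-J$, then $-ik>c(m+r)$. The class $(m+r)\zeta'-iA$ is then the sum of a nef and relatively ample class and of the pull-back of an ample class, so it is ample. By Kodaira's vanishing theorem the group above is zero for $q<d$, in particular for $q=0,1$.

\medskip\noindent
\textbf{Step 2.} \emph{Reduction to the surface $S:=Y_2$.}

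\noindent
Let $d\ge3$. The long exact sequence of $0\to\F_{i-1}|_{Y_d}\to\F_i|_{Y_d}\to\F_i|_{Y_{d-1}}\to0$ gives
\[
\psi_d(i)-\psi_d(i-1)=h^0(Y_{d-1},\F_i)-\rk\big(H^1(Y_d,\F_i)\to H^1(Y_{d-1},\F_i)\big)\ge\psi_{d-1}(i).
\]
Together with Step 1, this yields $\psi_d(i)\ge\sum_{j=-J}^i\psi_{d-1}(j)$. Iterating, we find for $n\ge3$ that
\begin{equation}\label{eq:to-surface}
h^0(X,\F_M)\ge\psi_n(M)\ge\sum_{i=-J}^M\binom{M-i+n-3}{n-3}\,\psi_2(i).
\end{equation}
For $n=2$ we simply use $h^0(X,\F_M)\ge\psi_2(M)$.

\medskip\noindent
\textbf{Step 3.} \emph{The estimate on $S$.}

\noindent
In this step, all error terms are uniform for $-J\le i\le M$. We have $\pi_*\zeta^{r-1}=1$, $\pi_*\zeta^r=0$ and $\pi_*\zeta^{r+1}=-\Delta(\E)/2r$. Riemann--Roch on $\PP(\E|_S)$ gives
\[
\chi(S,\F_i)=\frac{m^{r-1}}{(r-1)!}\cdot\frac{i^2}2\,A^n-\frac{m^{r+1}}{(r+1)!}\,k^{n-2}\delta H^n+O(m^r).
\]
Fix an integer $b$ such that $bA|_S-K_S$ has a nonzero section. By Serre duality,
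\[
h^2(S,\F_i)\le h^0\big(S,\V_m^*((b-i)A)\big).
\]
The bundle $\V_m^*|_{Y_1}$ is semistable of degree zero. By Lemma~\ref{lem:count}, the right hand side vanishes if $i>b$, and is at most $A^nR_m\binom{b-i+2}2$ otherwise. Hence
\[
h^2(S,\F_i)\le\frac{m^{r-1}}{(r-1)!}\cdot\frac{\min(i,0)^2}2\,A^n+O(m^r).
\]
Since $\psi_2(i)=\chi(S,\F_i)-h^2(S,\F_i)$, we conclude that
\begin{equation}\label{eq:surface}
\psi_2(i)\ge\frac{m^{r-1}}{(r-1)!}\cdot\frac{\max(i,0)^2}2\,A^n-\frac{m^{r+1}}{(r+1)!}\,k^{n-2}\delta H^n+O(m^r).
\end{equation}

\medskip\noindent
\textbf{Step 4.} \emph{Conclusion.}

\noindent
For $n\geq 3$ and $M\to\infty$ we have
\[
\sum_{i=0}^M\binom{M-i+n-3}{n-3}\frac{i^2}2\sim\frac{M^n}{n!},\qquad\sum_{i=-J}^M\binom{M-i+n-3}{n-3}\sim\frac{\big((1+c)M\big)^{n-2}}{(n-2)!}.
\]
Inserting \eqref{eq:surface} in \eqref{eq:to-surface}, we get
\[
h^0(X,\V_m(mH))\ge m^NH^n\Big(\frac1{n!\,(r-1)!}-\frac{(1+c)^{n-2}\,\delta}{(n-2)!\,(r+1)!}\Big)+o(m^N).
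\]
For $n=2$ this is \eqref{eq:surface} with $i=M$. The proposition follows after multiplying by $N!/m^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Replacing $H$ by $\eta H$ changes $c$ into $c/\eta$ and $\delta$ into $\delta/\eta^2$. Proposition~\ref{prop:lower} and assumption $(ii)$ give
\[
\frac{\vol(\zeta+\eta H)}{(\eta H)^n}\ge\binom Nn-\binom N{n-2}\frac{(c+\eta)^{n-2}}{\eta^n}\,\delta>\binom Nn-\gamma_r .
\]
We apply Theorem~\ref{thm:C} to the polarization $\eta H$, with its parameter equal to $1$. It shows that $\zeta+\eta H$ is V-big. Set $Z:=\pi(\B_+(\zeta+\eta H))$.

Let $f:Y\to X$ be as in the statement, and assume first that $Y$ is a curve. A curve in $\PP(f^*\E)$ either lies in a fibre or dominates $Y$. In the second case, its image in $\PP(\E)$ is not contained in $\B_+(\zeta+\eta H)$. In both cases $\zeta+\eta H$ has nonnegative degree on it, so this class is nef on $\PP(f^*\E)$. By Hartshorne's theorem in its $\Q$-twisted form \cite[Thm.~6.4.15]{Laz}, this is equivalent to \eqref{eq:restriction}.

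If $d\ge2$, let $\G$ be a nonzero torsion-free quotient of $f^*\E$. Choose a general complete intersection curve in a large multiple of $P$. It avoids the locus where $\G$ is not locally free, and it is not mapped into $Z$. The case of curves, applied to the restriction of $\G$, gives the required lower bound for $\mu_P(\G)$. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
Set $H:=c_1/r$, so that $\zeta+H=\xi$.

Assume \eqref{eq:A1}. Since $\xi$ is nef, $\vol(\xi)=s_n(\E)$. Theorem~\ref{thm:C} with $\eta=1$ shows that $\E$ is V-big.

Assume \eqref{eq:A2}. The bundle $\E^*\otimes\det\E\simeq\Lambda^{r-1}\E$ is nef, which means that $\zeta'+(r-1)H$ is nef. Moreover
\[
\delta=\frac r2\cdot\frac{\Delta(\E)\cdot c_1^{n-2}}{c_1^n}.
\]
So \eqref{eq:A2} is precisely condition $(ii)$ of Theorem~\ref{thm:B} for $c=r-1$ and $\eta=1$. Again $\E$ is V-big.

Finally, assume in addition that $\E$ is ample on every prime divisor. Let $T\subset\PP(\E)$ be a subvariety of positive dimension. If $T\not\subset\B_+(\xi)$, then $\xi|_T$ is nef and big. If $T\subset\B_+(\xi)$, then $\pi(T)\ne X$, so $\pi(T)$ lies in a prime divisor and $\xi|_T$ is ample. In both cases $\xi^{\dim T}\cdot T>0$. By the Nakai--Moishezon criterion, $\E$ is ample. \qed

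\subsection{How far the constants can be improved}
We end with the two examples announced in the introduction.

\begin{example}[The exponent in Theorem~\ref{thm:B}]\label{ex:exponent}
Let $X$, $h$ and $E$ be as in Example~\ref{ex:sharp}. For an integer $q\ge2$, set
\[
H:=q^{n-1}(qh-E),\qquad G:=q^{n-1}E-h,\qquad\E:=\O(G)\oplus\O(-G).
\]
Then $H$ is ample and $G\cdot H^{n-1}=0$, so $\E$ is $H$-semistable. The divisors $H+G=(q^n-1)h$ and $H-G=(q^n+1)h-2q^{n-1}E$ are nef, so we may take $c=1$. A direct computation gives
\[
\delta=-\frac{G^2\cdot H^{n-2}}{H^n}=q^{-n}.
\]
The strict transforms $\ell$ of the lines through the blown-up point cover $X$, and
\[
\frac{G\cdot\ell}{H\cdot\ell}=\frac{1-q^{1-n}}{q-1}\ge\frac1q .
\]
Hence \eqref{eq:restriction} cannot hold with $\eta<\delta^{1/n}$, whatever the choice of $Z$.

Now replace $H$ by $H/q$. Then $\delta$ becomes $q^{2-n}$, while \eqref{eq:restriction} requires $\eta\ge1$. So for $n\ge3$, a small value of $\delta$ does not by itself make $\eta$ small, and the dependence on $c$ is necessary.
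\end{example}

\begin{example}[Nef bundles on a surface]\label{ex:nef}
On $\PP^1\times\PP^1$, consider
\[
\E:=\O(2r-2,0)\oplus\O(r-2,r)^{\oplus(r-1)} .
\]
This bundle is nef. Its determinant $\O(r(r-1),r(r-1))$ is ample, and $\E$ is semistable with respect to it. The first summand is not big, so $\E$ is not V-big. One finds
\[
s_2(\E)=\Big(\binom{r+1}2-\frac r{2(r-1)}\Big)\cdot\frac{c_1^2}{r^2}.
\]
Thus, for $n=2$, the constant $\gamma_r$ in \eqref{eq:A1} cannot be replaced by a number larger than $\frac r{2(r-1)}$, and this is at most $2\gamma_r$.
\end{example}

\end{document}
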